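\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[tm]{Remark}
\newtheorem{ex}[tm]{Example}

\newcommand{\Q}[1]{{\mathcal Q}^{#1}}
\newcommand{\pn}[1]{{\mathbb P}^{#1}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\zed}{{\mathbb Z}}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}

\title[An effective finiteness theorem]{An effective finiteness theorem for \\ nonsingular subvarieties of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a nonsingular subvariety of codimension $c$ of the quadric $\Q{n}$, not of general type. We show that $\deg X<\frac83\binom nc$ whenever $n\geq 2c+2$, and that $\deg X<1050$ when $c=2$ and $n=4,5$. In all these cases the varieties $X$ therefore form finitely many families.
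\end{abstract}

\maketitle

\section{Introduction}

Nonsingular subvarieties of $\pn{n}$ which are not of general type have bounded degree if their codimension $c$ is two and $n\geq4$, or if $n\geq 2c+2$; see \cite{EP}, \cite{BOSS} and \cite{Sc}. On the quadric $\Q{n}$, the codimension two statement is due to Arrondo and Sols \cite{AS} for $n=4$, to de Cataldo \cite{dC1} for $n=5$ and $n\geq7$, and to Fania and Ottaviani \cite{FO} for $n=6$. To our knowledge no numerical bound has been recorded for $n=4,5,6$. For arbitrary $c$, de Cataldo bounds the degree by $2n^c$ when $n\geq 2c+3$.

When $n=2c+2$, the two rulings of $\Q{n}$ are an obstacle. The results of Ciliberto, Di Gennaro and Beorchia for general ambient varieties (see \cite{CD} and \cite[Theorem 0.1(D)]{BCD}) ask, in this dimension, that every algebraic class of middle degree be proportional to a linear section. Arrondo--Caravantes \cite{AC} and Perrin \cite{Pe} show that a nonsingular subvariety of codimension $c$ in $\Q{2c+2}$ has Picard group $\zed$ if $c$ is odd, and then de Cataldo's argument applies. If $c$ is even, they show that the Picard group is $\zed$ or $\zed^2$, and both groups occur.

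The main result of this paper is Theorem \ref{main}. If $X\subseteq\Q{n}$ is nonsingular of codimension $c$ and not of general type, then
\begin{equation}\label{B}
\deg X\ \leq\ B(n,c):=2\sum_{0\leq 2i\leq c}\binom{n-2i}{c-2i}\ <\ \frac83\binom nc
\qquad\text{for } n\geq 2c+2,
\end{equation}
and $\deg X<1050$ for $c=2$ and $n=4,5$. Finiteness itself is new for $n=2c+2$ with $c\geq4$ even. The bound (\ref{B}) gains a factor of about $c!$ over $2n^c$, and its $c$-th root is optimal up to an absolute constant. In codimension two we get an explicit bound for every $n\geq4$, without using the earlier finiteness theorems.

Two statements lead to (\ref{B}). Theorem \ref{pic} says that for $n\geq 2c+2$ only a Segre variety can have Picard group different from $\zed$. Proposition \ref{segre} bounds the Segre numbers of a nef bundle by its maximal slope; we apply it to the bundle of first order jets. Kanazawa \cite{Ka} has recently used a volume inequality for that bundle in his study of Calabi--Yau $3$-folds; see Remark \ref{proj}. For $n=4,5$ we keep the two-step plan of \cite{EP}, which is also that of \cite{AS} and \cite{dC1}. Their cohomological estimates on a hypersurface of fixed degree are replaced by an application of the Hodge Index Theorem.

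Finiteness fails for $n<2c$, and for $n=2c$ with $c$ odd; see Example \ref{infinite}. We do not settle the two remaining cases, namely $n=2c+1$ with $c\geq3$, and $n=2c$ with $c\geq4$ even. There we obtain (\ref{B}) only under an additional hypothesis, for instance that $-K_X$ is nef; see Corollary \ref{nef}.

\smallskip
Section \ref{prelim} collects the results we quote and proves Theorem \ref{pic}. Section \ref{high} treats the range $n\geq2c+2$. Section \ref{hyp} deals with surfaces and $3$-folds lying on a hypersurface of given degree. Section \ref{final} completes the proof of Theorem \ref{main} and gives the examples.

\smallskip\noindent
{\bf Notation and conventions.}
The ground field is $\mathbb C$; by the Lefschetz principle, Theorem \ref{main} holds over every algebraically closed field of characteristic zero. The symbol $\Q{n}$ denotes a nonsingular quadric in $\pn{n+1}$. Unless otherwise stated, $X\subseteq\Q{n}$ is a nonsingular connected subvariety of dimension $\nu\geq1$, codimension $c=n-\nu\geq1$ and degree $d$. Its hyperplane bundle is $L$ and its normal bundle in $\Q{n}$ is $N$. A hypersurface of degree $\s$ in $\Q{n}$ is a member of $|\cO_{\Q{n}}(\s)|$.

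For a vector bundle $F$ of rank $r$, we let $\pi:\mathbb P(F)\to X$ be the bundle of rank one quotients and put $s_j(F)=\pi_*c_1(\cO(1))^{r-1+j}$. Thus $s_2=c_1^2-c_2$ and $s_3=c_1^3-2c_1c_2+c_3$. Slopes are taken with respect to $L$ and are normalized so that $L$ has slope one. The largest slope of a nonzero subsheaf of $F$ is $\mu_{\max}(F)$.

\section{Preliminary material}\label{prelim}

\begin{pr}\label{classical}
Let $X\subseteq\pn{m}$ be nonsingular and nonlinear, of dimension $\nu$ and degree $d$, and let $X^*$ be its dual variety.
\begin{enumerate}
\item[(a)] {\rm (Cf. \cite{Lar}.)} If $2\nu\geq m+1$, then $X$ is simply connected and $L$ is indivisible in the free abelian group $\Pic(X)$. If $2\nu\geq m+2$, then $\Pic(X)=\zed[L]$.
\item[(b)] {\rm (Cf. \cite{Za}, Chapter I.)} The Gauss map of $X$ is finite, and $\dim X^*\geq\nu$.
\item[(c)] {\rm (Cf. \cite{Ei}, Theorem 4.5.)} If $\nu\geq3$, $m=2\nu-1$ and $\dim X^*=\nu$, then $X$ is the Segre embedding of $\pn{1}\times\pn{\nu-1}$.
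\item[(d)] {\rm (Cf. \cite{BM}.)} The sheaf $\cI_{X,\pn{m}}(d)$ and the double point class $(d-\nu-2)L-K_X$ are generated by global sections.
\end{enumerate}
\end{pr}

A morphism $\phi$ from a variety $Y$ is {\em semismall} if, for every $k$, the points whose fiber has dimension $k$ form a set of dimension at most $\dim Y-2k$.

\begin{pr}\label{vanishing}
Let $Y$ and $X$ be nonsingular projective varieties.
\begin{enumerate}
\item[(a)] {\rm (Cf. \cite{EV}.)} If $\phi:Y\to\pn{M}$ is semismall, then $H^q(Y,\Omega^p_Y\otimes\phi^*\cO(1))=0$ for $p+q>\dim Y$.
\item[(b)] {\rm (Cf. \cite{LP}.)} For every vector bundle $F$ on $X$ and all $p,q$, we have $H^q(X,\Omega_X^p\otimes F)\simeq H^q(\mathbb P(F),\Omega^p_{\mathbb P(F)}\otimes\cO(1))$.
\end{enumerate}
\end{pr}

\begin{pr}\label{restriction}
{\rm (Cf. \cite{HL}, Theorems 7.1.1 and 3.1.4.)}
Let $F$ be a vector bundle on $X$. For $k\gg0$, the intersection $C$ of $\nu-1$ general members of $|kL|$ satisfies
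$$
\mu_{\max}(S^mF_{|C})\leq m\,\mu_{\max}(F)\qquad\text{for all } m\geq1.
$$
\end{pr}

\begin{pr}\label{hodge}
{\rm (Cf. \cite{Laz}, \S1.6 and Theorem 2.2.15.)}
Let $Y$ be an integral projective variety of dimension $\nu\geq2$ and let $A$, $B$ be nef Cartier divisors on $Y$.
\begin{enumerate}
\item[(a)] If $\Gamma$ is a product of $\nu-2$ nef divisors and $Z$ is any Cartier divisor, then $(\Gamma\cdot A\cdot Z)^2\geq(\Gamma\cdot A^2)(\Gamma\cdot Z^2)$.
\item[(b)] If $A^\nu>\nu A^{\nu-1}\cdot B$, then $A-B$ is big.
\end{enumerate}
\end{pr}

\begin{pr}\label{genus}
{\rm (Cf. \cite{dC1}, \cite{dC2} and \cite{AS}, \S6.)}
\begin{enumerate}
\item[(a)] An integral curve of degree $d$ and genus $g$ which lies on an integral member of $|\cO_{\Q{3}}(\s)|$ satisfies
$$
g-1\leq\frac{d^2}{4\s}+\frac12(\s-3)d.
$$
\item[(b)] Let $c=2$, $n\geq4$ and $d>2\s^2$. If the general hyperplane section of $X$ lies on a hypersurface of degree $\s$ in $\Q{n-1}$, then $X$ lies on one in $\Q{n}$.
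\end{enumerate}
\end{pr}

Put $E=N_{X,\pn{n+1}}(-1)$, and let $P$ be the bundle of first order jets of $L$; its rank is $\nu+1$. The bundles $N$, $E$ and $P$ are generated by global sections, and there are exact sequences
\begin{gather}
0\to N(-1)\to E\to L\to0,\qquad 0\to E^\vee\to\cO_X^{\,n+2}\to P\to0,\label{seqE}\\
0\to\Omega_X(1)\to P\to L\to0.\label{seqP}
\end{gather}
By (\ref{seqE}) we have $s_j(P)=c_j(E)=c_j(N(-1))+c_{j-1}(N(-1))L$. Since $c_c(N)=\sum_{j=0}^c c_j(N(-1))L^{c-j}$, grouping the terms in pairs gives
\begin{equation}\label{top}
c_c(N)=\sum_{0\leq2i\leq c}s_{c-2i}(P)\,L^{2i}.
\end{equation}

If $\nu>c$, the class of $X$ in $\Q{n}$ is $\frac d2L^c$, and the self-intersection formula reads
\begin{equation}\label{self}
c_c(N)=\frac d2L^c\quad\text{in } H^{2c}(X,\mathbb Q).
\end{equation}
If $\nu=c$ is even, the classes of the two rulings form an orthonormal basis of $H^n(\Q{n},\zed)$. If $(a,b)$ are the coordinates of $X$, then $d=a+b$ and $c_c(N)=a^2+b^2$. Hence
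\begin{equation}\label{selfineq}
c_c(N)\cdot L^{\nu-c}\geq\frac{d^2}2\qquad\text{if $\nu>c$, or if $\nu=c$ is even.}
\end{equation}

\subsection{A Barth--Larsen-type theorem}

In projective space, one way to control the Picard group of a subvariety is to apply Le Potier's vanishing theorem to its ample normal bundle; see \cite{Ba}. On a quadric, $N$ is in general only $1$-ample in the sense of Sommese \cite{So}, and this costs one dimension. We recover that dimension from the fact that a generically finite map whose fibers have dimension at most one is semismall.

\begin{tm}\label{pic}
Let $n\geq2c+2$. Then either $\Pic(X)=\zed[L]$, or $n=2c+2$ and $X$ is the Segre embedding of $\pn{1}\times\pn{\nu-1}$.
\end{tm}

\begin{proof}
As $\nu>n/2$, the variety $X$ is not linear. By Proposition \ref{classical}(a) we may assume that $n=2c+2$. Then $\nu=c+2\geq3$ and $X\subseteq\pn{2\nu-1}$.

Let $W=\mathbb C^{n+2}$, with the quadratic form defining $\Q{n}$. We use the form to identify hyperplanes with points, and we denote affine cones by a hat. For $x\in X$, let $T_x$ be the embedded tangent space of $X$ and let $\Lambda_x=T_x^\perp\simeq\pn{c}$. Then $x\in\Lambda_x$ and $X^*=\bigcup_{x\in X}\Lambda_x$. From $N_x=\Hom(\hat x,\hat x^\perp/\hat T_x)$ we get
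$$
N_x^\vee=\hat x\otimes(\hat\Lambda_x/\hat x)=\hat x\wedge\hat\Lambda_x\subseteq{\textstyle\bigwedge^2}W.
$$
Thus $Y=\mathbb P(N)$, which has dimension $n-1$, is the variety of pairs $(x,\ell)$ where $\ell$ is a line with $x\in\ell\subseteq\Lambda_x$. Moreover $\cO_Y(1)=\phi^*\cO(1)$, where $\phi$ sends $(x,\ell)$ to the Pl\"ucker point of $\ell$. The fiber of $\phi$ over $\ell$ embeds in $\ell\cap X$, so its dimension is at most one.

Suppose that $\phi$ is not generically finite. Then every nonempty fiber is a curve, so that $\ell\subseteq X$ for all $(x,\ell)\in Y$. It follows that $\Lambda_x\subseteq X$ for all $x$, that is, $X^*\subseteq X$. By Proposition \ref{classical}(b) and (c), $X$ is the Segre variety.

Suppose now that $\phi$ is generically finite. The one-dimensional fibers fill a proper closed subset of $Y$, whose image therefore has dimension at most $\dim Y-2$. So $\phi$ is semismall. Since $\nu+(\nu-2)=n>\dim Y$, Proposition \ref{vanishing} gives $H^{\nu-2}(X,K_X\otimes N)=0$. By Serre duality, $H^2(X,N^\vee)=0$. Kodaira vanishing gives $H^2(\cO_X(-2))=H^1(\cO_X(-1))=0$. The sequences
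\begin{gather*}
0\to N^\vee\to\Omega_{\Q{n}|X}\to\Omega_X\to0,\\
0\to\cO_X(-2)\to\Omega_{\pn{n+1}|X}\to\Omega_{\Q{n}|X}\to0,\\
0\to\Omega_{\pn{n+1}|X}\to\cO_X(-1)^{n+2}\to\cO_X\to0
\end{gather*}
now show that
$$
h^1(\Omega_X)\leq h^1(\Omega_{\Q{n}|X})\leq h^1(\Omega_{\pn{n+1}|X})\leq h^0(\cO_X)=1.
$$
Hence $X$ has Picard number one, and $\Pic(X)=\zed[L]$ by Proposition \ref{classical}(a).
\end{proof}

\begin{ex}\label{segreex}
The exception occurs for every even $c$ (cf. \cite{AC}). Let $l$ be odd. The tensor product of symplectic forms on $\mathbb C^2$ and on $\mathbb C^{l+1}$ is a nondegenerate symmetric form, and decomposable tensors are isotropic for it. So $\pn{1}\times\pn{l}$ lies in $\Q{2l}$, with codimension $l-1$.
\end{ex}

\section{Finiteness on $\Q{n}$, $n\geq2c+2$}\label{high}

The arguments of \cite{Sc} and \cite{dC1} compare $c_c(N)$ with $c_1(N)^c$. We estimate the terms of (\ref{top}) by counting sections instead. The count is of the kind used in the Le Potier--Simpson estimate; see \cite{HL}, \S3.3.

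\begin{pr}\label{segre}
Let $F$ be a nef vector bundle of rank $r$ on $X$, and let $\mu\geq\mu_{\max}(F)$. Then, for $0\leq j\leq\nu$,
$$
s_j(F)\cdot L^{\nu-j}\leq\binom{r+j-1}{j}\mu^j\,d.
$$
\end{pr}

\begin{proof}
We may assume that $j\geq1$. Note that $\mu\geq0$, as $F$ is nef. Fix $k$ as in Proposition \ref{restriction}. Cutting with general members of $|kL|$, we get nonsingular subvarieties $X=X_\nu\supset\dots\supset X_1\supset X_0$ with $\dim X_i=i$. The last one consists of $k^\nu d$ points.

Let $G=S^mF$. By the choice of $k$, we have $h^0(X_1,G(-t))=0$ for $t>m\mu$. Consider the sequences
$$
0\to G(-t-k)_{|X_i}\to G(-t)_{|X_i}\to G(-t)_{|X_{i-1}}\to0.
$$
For $i=1$ they give
$$
h^0(X_1,G(-t))\leq k^\nu d\cdot\rk G\cdot\#\{a\in\zed_{\geq0}:\ t+ak\leq m\mu\}.
$$
For $i\geq2$, since $h^0(X_i,G(-t))=0$ for $t\gg0$, they give
$$
h^0(X_i,G(-t))\leq\sum_{a\geq0}h^0(X_{i-1},G(-t-ak)).
$$
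It follows that $h^0(X_j,G)$ is at most $k^\nu d\cdot\rk G$ times the number of $(a_1,\dots,a_j)\in\zed_{\geq0}^j$ with $a_1+\dots+a_j\leq m\mu/k$. As $\rk G=\binom{m+r-1}{r-1}$, we obtain
$$
h^0(X_j,S^mF)\leq\frac{k^{\nu-j}\,d\,\mu^j}{(r-1)!\,j!}\,m^{r+j-1}+O(m^{r+j-2}).
$$
On the other hand, asymptotic Riemann--Roch for the nef line bundle $\cO(1)$ on $\mathbb P(F_{|X_j})$ gives
$$
h^0(X_j,S^mF)=\frac{k^{\nu-j}\,s_j(F)\cdot L^{\nu-j}}{(r+j-1)!}\,m^{r+j-1}+O(m^{r+j-2}).
$$
It remains to compare the leading coefficients.
\end{proof}

Recall the number $B(n,c)$ defined in (\ref{B}). If $n\geq2c$, each term of that sum is at most one fourth of the preceding one, so $B(n,c)<\frac83\binom nc$.

\begin{pr}\label{slopebound}
Assume that $n>2c$, or that $n=2c$ with $c$ even. If $\mu_{\max}(\Omega_X)\leq\epsilon$ for some $\epsilon\geq0$, then
$$
d\leq B(n,c)\,(1+\epsilon)^c.
$$
\end{pr}

\begin{proof}
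By (\ref{seqP}), $\mu_{\max}(P)\leq1+\epsilon$. We combine (\ref{selfineq}) and (\ref{top}) with Proposition \ref{segre} for $F=P$:
$$
\frac{d^2}2\leq\sum_{0\leq2i\leq c}\binom{\nu+c-2i}{c-2i}(1+\epsilon)^{c-2i}d\leq\frac12B(n,c)(1+\epsilon)^c\,d.\qedhere
$$
\end{proof}

\begin{tm}\label{highcodim}
Let $n\geq2c+2$. Then either $X$ is a Segre variety $\pn{1}\times\pn{\nu-1}$, or $K_X=eL$ for an integer $e$ and
$$
d\leq B(n,c)\left(1+\frac{\max\{e,0\}}{\nu}\right)^{c}.
$$
In particular, $d\leq B(n,c)$ if $X$ is not of general type.
\end{tm}

\begin{proof}
The Segre variety has degree $\nu\leq B(n,c)$. By Theorem \ref{pic} we may thus assume that $\Pic(X)=\zed[L]$, and write $K_X=eL$.

The slope of $\Omega_X$ is controlled by a standard argument. A subsheaf of $\Omega_X$ of rank $p\geq1$ and determinant $tL$ gives a nonzero section of $\Omega_X^p(-t)$. If $p<\nu$, then $t\leq0$ by Akizuki--Nakano vanishing. If $p=\nu$, then $t\leq e$. Therefore $\mu_{\max}(\Omega_X)\leq\max\{e,0\}/\nu$, and Proposition \ref{slopebound} applies. Finally, $e\leq0$ if $X$ is not of general type.
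\end{proof}

For the two next values of $n$ we have a partial result, with no condition on the Picard number.

\begin{cor}\label{nef}
Assume that $n=2c+1$, or that $n=2c$ with $c$ even. If $-K_X$ is nef, then $d\leq B(n,c)$.
\end{cor}

\begin{proof}
By a theorem of Ou \cite{Ou}, the tangent bundle of a projective manifold with $-K_X$ nef is generically nef: its torsion free quotients have nonnegative degree for every polarization. So we can take $\epsilon=0$ in Proposition \ref{slopebound}.
\end{proof}

\begin{rmk}\label{proj}
For a nonsingular $X$ of codimension $c\leq\nu$ in $\pn{n}$, formulas (\ref{top}) and (\ref{self}) become $dL^c=\sum_{j=0}^cs_j(P)L^{c-j}$. The same proofs then give
$$
d\leq\sum_{j=0}^c\binom{\nu+j}{j}=\binom{n+1}{c}
$$
if $-K_X$ is nef, and in particular if $n\geq2c+2$ and $X$ is not of general type. The argument of \cite{Sc} gives $(n+1)^c$ in the latter case. Equality holds for abelian surfaces in $\pn{4}$. For Calabi--Yau $3$-folds in $\pn{6}$ we get $d\leq35$, while Kanazawa \cite{Ka} proves $d\leq34$.
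\end{rmk}

\section{Surfaces and $3$-folds on a hypersurface of fixed degree}\label{hyp}

In this section $c=2$, $\nu\in\{2,3\}$ and $d>1$. Let $g$ be the genus of a general curve section of $X$, and put
$$
A=c_1(E)=K_X+(\nu+1)L,\qquad a_i=A^i\cdot L^{\nu-i},\qquad\lambda_i=a_i/a_{i-1}.
$$
The divisor $A$ defines the Gauss map, so it is ample. We have $c_1(N)=A+L$. Adjunction and Proposition \ref{hodge}(a) give
\begin{equation}\label{lambda}
2+\frac{2g-2}{d}=\lambda_1\geq\dots\geq\lambda_\nu>0.
\end{equation}
By Proposition \ref{hodge}(b),
\begin{equation}\label{siu}
\lambda_\nu\leq\nu(\nu+1)\qquad\text{if $X$ is not of general type.}
\end{equation}
Let $V$ be a hypersurface of $\Q{n}$ containing $X$ whose degree $\s$ is as small as possible, and put $m=d/(2\s)$.

\begin{lm}\label{pinch}
Assume that $m>\s$. Then $V$ is integral, it has multiplicity one along $X$, and
$$
m-1\leq\lambda_{\nu-1}\leq\lambda_1\leq m+\s-1.
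$$
\end{lm}

\begin{proof}
Since $\Pic(\Q{n})=\zed$ and $\s$ is minimal, every member of $|\cI_{X,\Q{n}}(\s)|$ is integral. Two distinct members would force $d\leq2\s^2$. So an equation $f$ of $V$ spans $H^0(\cI_{X,\Q{n}}(\s))$. If $f$ vanished to order two along $X$, its derivatives along the vector fields of $\mathfrak{so}(n+2)$ would vanish on $X$, and would be multiples of $f$. Then $V$ would be invariant under $SO(n+2)$, which acts transitively on $\Q{n}$. This proves the first two assertions.

The upper bound follows from (\ref{lambda}) and Proposition \ref{genus}(a).

For the lower bound, note that $f$ induces a nonzero map $N\to\cO_X(\s)$. On a suitable blowing up of $X$ its image becomes a line bundle $M$; we omit pull-backs from the notation. The bundle $M$ is nef, being a quotient of $N$, and $\s L-M$ is effective. Moreover $c_2(N)=(A+L-M)M$. Using (\ref{self}) for $\nu=3$ and (\ref{selfineq}) for $\nu=2$, we find
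$$
\frac d2\,a_{\nu-2}\leq c_2(N)\cdot A^{\nu-2}\leq(A+L)\cdot M\cdot A^{\nu-2}\leq\s(a_{\nu-1}+a_{\nu-2}).
$$
This says that $m\leq\lambda_{\nu-1}+1$.
\end{proof}

The next statement is an effective form of the finiteness on a hypersurface of fixed degree proved in \cite{AS} and \cite{dC1}.

\begin{tm}\label{onhyp}
If $X$ is not of general type, then $d<4\s^3+31\s$.
\end{tm}

\begin{proof}
Suppose, on the contrary, that $m\geq2\s^2+\frac{31}2$. Then Lemma \ref{pinch} applies.

\smallskip\noindent
{\em The case $\nu=3$.} The divisor $D=(d-1)L-A$ is nef by Proposition \ref{classical}(d), and $D\cdot A^i\cdot L^{2-i}=a_i(d-1-\lambda_{i+1})$. The inequality $(D\cdot A\cdot L)^2\geq(D\cdot L^2)(D\cdot A^2)$ therefore reads
\begin{equation}\label{three}
\lambda_1(d-1-\lambda_2)^2\geq\lambda_2(d-1-\lambda_1)(d-1-\lambda_3).
\end{equation}
Put $u=m-1$ and $v=d-m=(2\s-1)(u+1)$, so that $u+v=d-1$ and $v-\s\geq\s^2$. We know that $u\leq\lambda_2\leq\lambda_1\leq u+\s$, and that $\lambda_3\leq12$ by (\ref{siu}). So (\ref{three}) gives
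$$
u+v-12\leq\frac{u+\s}{u}\cdot\frac{v^2}{v-\s}\leq\Bigl(1+\frac\s u\Bigr)(v+\s+1).
$$
Since $v+\s+1=(2\s-1)u+3\s$ and $u>2\s^2$, we get
$$
u\leq2\s^2+13+\frac{3\s^2}{u}<2\s^2+\frac{29}2.
$$
This contradicts the assumption on $m$.

\smallskip\noindent
{\em The case $\nu=2$.} Put $y=\lambda_1+1$, so that $c_1(N)\cdot L=dy$ and $m\leq y\leq m+\s$. Blow up $\Q{4}$ along $X$, and let $Z$ be the exceptional divisor. On the blowing up,
$$
L^4=2,\quad L^3Z=0,\quad L^2Z^2=-d,\quad LZ^3=-dy,\quad Z^4=c_2(N)-c_1(N)^2.
$$
The strict transform $\widetilde V$ of $V$ is an integral $3$-fold of class $\s L-Z$. From now on we intersect on $\widetilde V$:
$$
L^3=2\s,\quad L^2Z=d,\quad LZ^2=d(y-\s),\quad Z^3=c_1(N)^2-c_2(N)-\s dy.
$$
By (\ref{siu}), $c_1(N)^2=a_2+2a_1+d\leq8a_1+d\leq8dy$. By (\ref{selfineq}), $c_2(N)\geq\s md$. Hence
\begin{equation}\label{upper}
Z^3/d\leq8(m+\s)-2\s m.
\end{equation}

The divisor $D=dL-Z$ is nef by Proposition \ref{classical}(d). With $x=y-\s$, the inequality $(DLZ)^2\geq(DL^2)(DZ^2)$ reads
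$$
d^2(d-x)^2\geq(2\s-1)\,d\,(d^2x-Z^3).
$$
As $m-\s\leq x\leq m$ and $d=2\s m$, it follows that
\begin{align*}
Z^3/d\ \geq\ dx-\frac{(d-x)^2}{2\s-1}
&\ \geq\ 2\s m(m-\s)-\frac{((2\s-1)m+\s)^2}{2\s-1}\\
&\ \geq\ m^2-2\s^2m-2\s m-\s.
\end{align*}
Together with (\ref{upper}), this gives $m(m-2\s^2-8)\leq9\s$. But the left hand side exceeds $7m>14\s$, a contradiction.
\end{proof}

\section{Finiteness for subvarieties not of general type}\label{final}

\begin{pr}\label{six}
Let $c=2$ and $n\in\{4,5\}$. If $X$ is not of general type and $d\geq1050$, then $X$ lies on a hypersurface of $\Q{n}$ of degree at most six.
\end{pr}

\begin{proof}
We use the notation of Section \ref{hyp}. By (\ref{seqE}), $c_2(E)=c_2(N)-L^2$. We first show that
\begin{equation}\label{large}
12\lambda_1\geq d-14.
\end{equation}
If $\nu=2$, then (\ref{siu}), the inequality $s_2(E)\geq0$ and (\ref{selfineq}) give
$$
6a_1\geq a_2\geq c_2(E)\geq\frac{d^2}2-d,
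$$
and (\ref{large}) follows. If $\nu=3$, then (\ref{seqE}) and (\ref{self}) give $c_2(E)=(\frac d2-1)L^2$ and $c_3(E)=\frac{d^2}2-a_1$. The inequality $s_3(E)\geq0$ becomes $a_3\geq(d-1)a_1-\frac{d^2}2$. We divide by $a_1$ and use (\ref{lambda}) and (\ref{siu}):
$$
12\lambda_1\geq\lambda_2\lambda_3\geq d-1-\frac{d}{2\lambda_1}.
$$
Since $\lambda_1\geq1$, this implies $\lambda_1\geq(d-2)/24$. Then $d/(2\lambda_1)\leq13$, and the same inequality yields (\ref{large}).

Let $C\subseteq\Q{3}$ be a general curve section of $X$, and let $k$ be the least integer such that $h^0(\cI_{C,\Q{3}}(k))\neq0$. If $t$ is a positive integer with $t^2\geq3d$, then
$$
h^0(\cO_{\Q{3}}(t))>\frac{t^3}{3}+1\geq td+1\geq h^0(\cO_C(t)).
$$
Therefore $k<\sqrt{3d}+1\leq2\sqrt d$. By minimality the members of $|\cI_{C,\Q{3}}(k)|$ are integral, so Proposition \ref{genus}(a) gives $\lambda_1\leq\frac d{2k}+k-1$. The right hand side is a convex function of $k$. If $k\geq7$, we would get
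$$
\lambda_1\leq\max\Bigl\{\frac d{14}+6,\ \frac94\sqrt d-1\Bigr\}.
$$
For $d\geq1050$ both numbers are smaller than $(d-14)/12$, against (\ref{large}). Thus $k\leq6$. Since $d>72$, we conclude by applying Proposition \ref{genus}(b) once or twice.
\end{proof}

\begin{tm}\label{main}
Let $X$ be a nonsingular subvariety of $\Q{n}$, of codimension $c$ and degree $d$, which is not of general type.
\begin{enumerate}
\item[(a)] If $n\geq2c+2$, then $d\leq B(n,c)<\frac83\binom nc$. In particular, $d\leq n^2-n+2$ for $c=2$ and $n\geq6$.
\item[(b)] If $c=2$ and $n\in\{4,5\}$, then $d<1050$.
\end{enumerate}
For each of these pairs $(n,c)$, such subvarieties belong to finitely many components of the Hilbert scheme of $\Q{n}$.
\end{tm}

\begin{proof}
Part (a) is contained in Theorem \ref{highcodim}. For (b), suppose that $d\geq1050$. Then $\s\leq6$ by Proposition \ref{six}, and Theorem \ref{onhyp} gives $d<4\cdot6^3+31\cdot6=1050$, a contradiction. The last assertion holds because integral subvarieties of bounded degree form a bounded family.
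\end{proof}

\begin{ex}
A general complete intersection in $\Q{n}$ of $c$ hypersurfaces of degree $\lfloor n/c\rfloor$ is not of general type. So, for $n\geq2c+2$, the largest degree $d(n,c)$ occurring in Theorem \ref{main} satisfies
$$
2\Bigl\lfloor\frac nc\Bigr\rfloor^c\leq d(n,c)<\frac83\binom nc<\frac83\Bigl(\frac{3n}{c}\Bigr)^c.
$$
Thus $d(n,c)^{1/c}$ has order $n/c$, uniformly in $n$ and $c$. For $c=1$ the bound $B(n,1)=2n$ is attained. We do not claim that the other bounds of Theorem \ref{main} are sharp.
\end{ex}

\begin{ex}\label{infinite}
Let $l$ be odd, and embed $\pn{1}\times\pn{l}$ in $\Q{2l}$ as in Example \ref{segreex}. For $k\geq1$, a general divisor of bidegree $(k,1)$ is a nonsingular rational $l$-fold of degree $k+l$. For $l\geq3$, its general hyperplane section is a nonsingular uniruled $(l-1)$-fold of the same degree in $\Q{2l-1}$. These quadrics are linear sections of quadrics of any larger dimension. Hence nonsingular $\nu$-folds of $\Q{n}$ which are not of general type have unbounded degree if $n>2\nu$, and also if $n=2\nu$ with $\nu$ odd. In terms of the codimension, these are the cases $n<2c$, and $n=2c$ with $c$ odd.
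\end{ex}

\end{document}
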